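\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\tm}{T_{\max}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Regular graphs with many triangles:\\ the whole upper tail and a transition at degree $n^{1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $3\le d=o(n)$ we find the logarithmic asymptotics of the probability that a random $d$-regular graph has at least $t$ triangles, from a constant factor above the mean up to the largest possible value of $t$.

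When $t$ is a fixed fraction of the maximum, we count such graphs up to a factor $\exp(o(n+d^{3/2}n^{1/2}))$ and describe the typical ones. Almost all their triangles lie in $(d+1)$-cliques as long as $d\le n^{1/3-\gamma}$ for a fixed $\gamma>0$. At degrees of order $n^{1/3}$ the cliques start to shrink, losing one node at each of an explicit sequence of thresholds.
\end{abstract}

\section{Introduction}

The number $T(G)$ of triangles in a $d$-regular graph on $n$ nodes is at most $\tm=\frac n3\binom d2$, with equality for unions of $(d+1)$-cliques. How many graphs reach a prescribed number of triangles, and what do they look like? Write $\Gc_d(n)$ for the set of $d$-regular graphs on $[n]$, and $\Gc_{d,c}(n)$ for those with $T(G)\ge c\,\tm$, where $0<c<1$ is fixed.

Collet and Eckmann~\cite{CE} gave the first bounds on $|\Gc_{d,c}(n)|$. Van der Hoorn, Lippner and Mossel~\cite{HLM} proved that
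\begin{equation}\label{eq:HLM}
\log|\Gc_{d,c}(n)|=\Big(1-c\,\frac{d-1}{d+1}\Big)\frac{dn}2\log\frac nd+O(dn\log d),
\end{equation}
which identifies the leading term when $\log d=o(\log n)$. In that range they showed that almost all triangles of a typical member lie in very dense sets of size $d+o(d)$. For constant $d$ these sets are cliques.

In this paper we find the leading term for all $d=o(n)$, and we let the required number of triangles range over the whole large deviation regime. For fixed $c$ we also reduce the error in~\eqref{eq:HLM} to $o(n+d^{3/2}n^{1/2})$. At this precision a new term appears, and it reveals a phase transition at $d^3=\ee^4(1-c)n$.

\subsection{Probabilistic context}

Let $\G$ be a uniformly random element of $\Gc_d(n)$. It has about $(d-1)^3/6$ triangles on average, and our counting problem asks for the upper tail of $T(\G)$.

\subsubsection{Binomial random graphs}

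Harel, Mousset and Samotij~\cite{HMS} determined the probability that $G(n,p)$ exceeds its expected triangle count by a constant factor, except in a critical window that separates a Poisson regime from a localized one. For constant average degree and much larger deviations, see Chakraborty, van der Hofstad and den Hollander~\cite{CHH}, and Ganguly, Hiesmayr and Nam~\cite{GHN}. The latter found a transition from disjoint triangles to a single almost-clique.

\subsubsection{Random regular graphs}

For $d$ of order $n$, Dhara and Sen~\cite{DS} reduced the problem to a variational one. For $d=o(n)$ and \emph{fixed} $\delta>0$, Bhattacharya and Dembo~\cite{BD} found the asymptotics of $\log\pr(T(\G)\ge(1+\delta)d^3/6)$ when $d$ is a sufficiently large power of $n$. Gunby~\cite{Gun} treated other subgraphs. Recently Basak and Karmakar~\cite{BK} settled the fixed-$\delta$ problem for $\log n\ll d\ll n$ and for $1\ll d\ll\log n$, as part of a result on all connected regular subgraphs. They cover only part of the window $d\asymp\log n$, where they expect a mixture of the two behaviors. These results and~\eqref{eq:HLM} concern opposite ends of the tail.

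\subsection{Results}

Throughout, $3\le d=o(n)$, $dn$ is even, and
\[
p=\frac dn,\qquad L=\log\frac nd,\qquad \mu=\frac{d^3}6,\qquad \tau=\binom{d+1}3 .
\]
We do not treat $d$ of order $n$, or deviations of size $o(\mu)$.

\subsubsection{Counting graphs with many triangles}

Let $h(y)=y\log y-y+1$ for $y\ge1$, and $h(y)=0$ for $y\le1$. Put
\[
\psi(s)=\lfloor s\rfloor+(s-\lfloor s\rfloor)^{2/3},\qquad
\varphi_\kappa(u)=\min_{0\le s\le u}\big\{h(u-s)+\kappa\,\psi(s)\big\}.
\]

\begin{theorem}\label{thm:tail}
Let $t=t(n)$ be an integer such that some graph in $\Gc_d(n)$ has at least $t$ triangles.
\begin{enumerate}
\item[(a)] If $d$ is constant and $t\to\infty$, then
\[
-\log\pr(T(\G)\ge t)=(1+o(1))\,t\,\min\Big\{\log t,\ \frac{(\binom d2-1)\log n+\log t}{\tau}\Big\}.
\]
\item[(b)] If $d\to\infty$ and $t\ge(1+\delta)\mu$ for a fixed $\delta>0$, then
\[
-\log\pr(T(\G)\ge t)=(1+o(1))\,\mu\,\varphi_{3L/d}(t/\mu).
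\]
\end{enumerate}
\end{theorem}

In (b), the term $h$ pays for scattered triangles, and $\psi$ pays for $\lfloor s\rfloor$ full cliques and one smaller clique. For fixed $t/\mu$ this recovers the triangle rates of~\cite{BD,BK} and gives the mixture in the whole window $d\asymp\log n$.

For $t=c\,\tm$ we can say much more. Let $k_0=\lceil cn/(d+1)\rceil$ and $n_0=n-k_0(d+1)$, and define
\[
N=\frac{n!\,|\Gc_d(n_0)|}{k_0!\,((d+1)!)^{k_0}\,n_0!},\qquad
\lambda=\frac{d^{3/2}}{\ee^2\sqrt{(1-c)n}},\qquad
\Lambda=\max_{j\in\{0,1,2,\dots\}}\log\frac{\lambda^j}{j!}.
\]
Thus $N$ counts the construction of~\cite{HLM}: $k_0$ cliques together with an arbitrary $d$-regular graph. The maximum is attained at $j=\lfloor\lambda\rfloor$, so $\Lambda=0$ exactly when $\lambda\le1$.

\begin{theorem}\label{thm:count}
For fixed $0<c<1$,
\[
\log|\Gc_{d,c}(n)|=\log N+cn\Lambda+o\big(n(1+\lambda)\big).
\]
If $d\le n^{1/3-\gamma}$ for a fixed $\gamma>0$, the error term is $o(n/d)$. If $d$ is constant, it is positive and of order exactly $n^{3/(d+1)}$.
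\end{theorem}

In particular, \eqref{eq:HLM} holds with error $O(dn)$ for all $d=o(n)$. For $d\ge n^{1/3}\log n$, Stirling's formula applied to~\eqref{eq:pi} below turns the theorem into
\[
-\log\pr(T(\G)\ge c\,\tm)=\frac{dn}2\Big(c\log\frac\ee p-(1-c)\log(1-c)-\frac{2c+o(1)}{\ee^2\sqrt{1-c}}\sqrt p\Big).
\]

\subsubsection{Structure of graphs with many triangles}

We borrow two terms from~\cite{HLM}. A node is \emph{bad} if it lies in a triangle but in no $(d+1)$-clique. A \emph{pseudo-clique} is a set of $(1+o(1))(d+1)$ nodes that spans almost all possible edges; our precise version is Definition~\ref{def:pc}.

\begin{theorem}\label{thm:structure}
Fix $0<c<1$. With high probability, a uniformly random element of $\Gc_{d,c}(n)$ has $(1+o(1))cn/(d+1)$ disjoint pseudo-cliques that together contain all but a $o(1)$ fraction of its triangles. All but $o(n/d)$ of them
\begin{enumerate}
\item[(i)] are $(d+1)$-cliques, if $d\le n^{1/3-\gamma}$ for a fixed $\gamma>0$;
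\item[(ii)] have exactly $d+1-\lfloor\lambda_0\rfloor$ nodes and $o(d)$ missing edges, if $\lambda$ tends to a finite limit $\lambda_0$ that is not a positive integer;
\item[(iii)] have $d+1-(1+o(1))\lambda$ nodes, if $\lambda\to\infty$.
\end{enumerate}
If $\liminf\lambda>1$, the graph has only $o(n/d)$ copies of $K_{d+1}$. If $d$ is constant, it has $\Theta(n^{3/(d+1)})$ bad nodes.
\end{theorem}

The bound on bad nodes in~\cite{HLM} is $n\log\log n/\log n$. It was suggested there that exact cliques should not be expected once $d$ grows. Part (i) shows that they persist up to $d=n^{1/3-o(1)}$.

\subsubsection{Graphs with many $r$-cliques}

For $3\le r\le d+1$, let $\Gc_{d,c,r}(n)$ consist of the graphs in $\Gc_d(n)$ with at least $c\frac nr\binom d{r-1}$ copies of $K_r$.

\begin{theorem}\label{thm:cliques}
For fixed $0<c<1$ we have $\log|\Gc_{d,c,r}(n)|=\log N+O(n\lambda)+o(n)$. If $d\le n^{1/3-\gamma}$, the error is $o(n/d)$, and almost every member has $(1+o(1))cn/(d+1)$ copies of $K_{d+1}$.
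\end{theorem}

\section{Proofs}

Passing to subsequences, we assume that $d$ is constant or tends to infinity, and that $d$ is either \emph{small}, meaning $d\le L^{15}$, or \emph{large}, meaning $d>L^{15}$. For small $d$ we have $L=(1+o(1))\log n$.

All graphs have maximum degree at most $d$. We write $e(F)$ for the number of edges, $t_e$ for the number of triangles on an edge $e$, and $(y)_m$ for the falling factorial. Put $M(F)=dn-2e(F)$, and call $F$ \emph{roomy} if $M(F)\ge c_0dn$, where $c_0>0$ is a suitable constant. Constants $C$, which may change from line to line, and implicit constants may depend on $c,c_0,\delta$, and on $d$ when it is constant.

\subsection{Estimates for subgraphs}

The first lemma is a standard switching estimate, going back to McKay~\cite{McK}; see also Gao and Ohapkin~\cite{GO}.

\begin{lemma}\label{lem:switch}
Let $F$ be roomy and let $H$ be edge-disjoint from $F$. Then $\pr(H\subset\G\mid F\subset\G)\le(Cp)^{e(H)}$. If $F\cup H$ is also roomy and has maximum degree at most $d$, then
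\begin{equation}\label{eq:switch}
\pr(H\subset\G\mid F\subset\G)=\ee^{O(p\,e(H))}\,\frac{\prod_v(d-\deg_Fv)_{\deg_Hv}}{\prod_{0\le i<e(H)}(M(F)-2i)}.
\end{equation}
\end{lemma}

\begin{proof}
First let $F$ be any graph with $\pr(F\subset\G)>0$ and $M=M(F)\ge C_1d^2$, for a large constant $C_1$. Let $uv\notin F$, put $b_w=d-\deg_Fw$, and call the edges outside $F$ free.

In a regular graph containing $F$ but not $uv$, choose free edges $ux,vy$ and an oriented free edge $zw$, and replace them by $uv,xz,yw$. We require that $z,w\notin\{u,v,x,y\}$ and that $xz,yw$ are non-edges. This leaves $b_ub_v(M-O(d^2))$ choices. The inverse operation is specified by the oriented free edges $xz,yw$, and can be done in $(M-O(d^2))^2$ ways. Hence
\[
\pr(uv\in\G\mid F\subset\G)=(1+O(d^2/M))\,b_ub_v/M .
\]
Adding edges one at a time gives~\eqref{eq:switch}. It also gives the first bound, because $\prod_{i<m}(M-2i)\ge(M/\ee)^m$. If $M$ drops below $C_1d^2$ on the way, we discard the remaining $O(d^2)$ edges. In that case $e(H)=\Omega(dn)$, so the loss $\ee^{O(d^2L)}$ is at most $C^{e(H)}$.
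\end{proof}

The function $\psi$ is increasing and subadditive, and $\max(s,s^{2/3})\le\psi(s)\le s+s^{2/3}$. We will use the following eigenvalue argument from~\cite{BD}. If $\theta_i\le d$ are the positive eigenvalues of a graph $H$, then $\sum(\theta_i/d)^3\ge T(H)/\mu$ and $\sum\theta_i^2\le2e(H)$. By subadditivity,
\begin{equation}\label{eq:spectral}
e(H)\ge\tfrac12d^2\,\psi(T(H)/\mu).
\end{equation}

\subsubsection{Small $d$}

A \emph{cluster} is a connected graph with at least one edge in which every edge lies in a triangle. The clusters \emph{of} a graph are the components of the union of its triangles. For a cluster $F$, let $\rho(F)$ be the largest number of edges that can be deleted and then restored one by one, each completing a triangle. Part (a) below is the random ordering argument of~\cite{HLM}.

\begin{lemma}\label{lem:cluster}
Let $F$ be a cluster, $\rho=\rho(F)$ and $T=T(F)$.
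\begin{enumerate}
\item[(a)] $\rho\ge\sum_e t_e/(t_e+2)$. In particular $\rho\ge e(F)/3$ and $\rho\ge3T/(d+1)$.
\item[(b)] If $F\ne K_{d+1}$, then $\rho-1\ge3(T-1)/(d+1)$.
\item[(c)] If each node lies in at most $(1-\eta)\binom d2$ triangles, then $\rho\ge(1+\eta/3)\,3T/(d+1)$.
\item[(d)] The sum of $(Cp)^{e(F)}$ over all clusters $F\subset K_n$ with $\rho(F)=r$ is at most $n(C'd^4/n)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order the nodes at random, and delete each edge that has a common neighbor preceding both its ends. This happens with probability $t_e/(t_e+2)$. The deleted edges can be restored in the order of their first ends. Note that (a) gives
\begin{equation}\label{eq:deficit}
(d+1)\rho-3T\ge\sum_e\frac{t_e(d-1-t_e)}{t_e+2}.
\end{equation}

(b) We must show that this sum is at least $d-2$. Call $e$ full if $t_e=d-1$, that is, if its ends have degree $d$ and the same closed neighborhood. As $F\neq K_{d+1}$, some edge is not full. Choose such an edge $uv$ with $m=t_{uv}$ maximal. Every non-full edge contributes at least $(d-2)/(m+2)$, so it suffices to find $m+2$ of them.

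Each of the $m$ triangles on $uv$ has a second non-full edge. If none of these triangles has a full edge, we get $2m+1\ge m+2$. Otherwise some $uw$, say, is full. Then $u$ has degree $d$, so it has a neighbor $z\ne v$ not adjacent to $v$, and $uz$ is one more non-full edge.

(c) De Caen's inequality~\cite{dC} says that the squared degrees of a graph with $d$ nodes and $m$ edges sum to at most $m(\frac{2m}{d-1}+d-2)$. Apply it to the neighborhood of a node $v$ that lies in $m$ triangles, adding isolated nodes if necessary. This gives $\sum_{e\ni v}t_e(d-1-t_e)\ge\eta dm$. Summing over $v$, the right side of~\eqref{eq:deficit} is at least $3\eta dT/(2d+2)\ge\eta T$.

(d) Deleting the $r$ edges leaves a connected graph with $m\le2r$ edges. By breadth-first exploration there are at most $n(4n)^m$ such graphs, so their total weight is at most $n(Cd)^{2r}$. To recover $F$, inspect the two-edge paths of the current graph in a canonical order, once each, and record whether a new edge of $F$ closes the path; if so, add it. There are at most $3rd$ inspections and exactly $r$ positive answers. This gives at most $\binom{3rd}r\le(3\ee d)^r$ possibilities, each of additional weight $(Cp)^r$.
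\end{proof}

Suppose that $P$ is roomy and that the node set $W$ spans no edge of $P$. For any function $f\ge0$ on clusters, Lemma~\ref{lem:switch} and a union bound give
\begin{equation}\label{eq:exp}
\E\Big[\prod_{F\text{ a cluster of }\G[W]}f(F)\,\Big|\,P\subset\G\Big]\le\exp\Big(\sum_Ff(F)(Cp)^{e(F)}\Big).
\end{equation}

\subsubsection{Large $d$}

Here we adapt the method of seeds and cores of~\cite{HMS}, which builds on the moment argument of~\cite{JOR}.

\begin{lemma}\label{lem:core}
Let $d$ be large, let $P$ and $W$ be as above, and put $\nu=(nd^2/M(P))^3/6$. There is a constant $K$ such that the following holds for $t\ge\mu$ and $m\ge1$. Consider the event that $T(\G[W])\ge t$ and that every $H\subset\G[W]$ with $T(H)\ge t-\nu-Kt/L$ has at least $m$ edges. Given $P\subset\G$, its probability is at most
\[
\ee^{-tL^2/d}+2(CL^{12}p)^m .
\]
\end{lemma}

\begin{proof}
Let $X=T(\G[W])$ and $k=\lceil tL^3/d\rceil$. Suppose first that $k\le dn/L$. Let $F$ be a graph on $W$ with at most $3k$ edges. Given $P\cup F\subset\G$, each further edge has probability at most $p_1=(1+O(1/L))d^2/M(P)$. Sorting triangles by their number of edges in $F$, we get
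\[
\E[X\mid P\cup F\subset\G]\le T(F)+e(F)(dp_1+np_1^2)+n^3p_1^3/6\le T(F)+\nu+K_1t/L
\]
for a constant $K_1$. Call a graph $F$ on $W$ a \emph{seed} if $e(F)\le kL$ and $T(F)\ge t-\nu-(K_1+1)t/L$.

Expand $X^k$ as a sum over sequences of triangles. If $\G[W]$ contains no seed, then only sequences none of whose partial unions is a seed contribute. Summing over one triangle at a time, their total conditional probability is at most $((1-1/L)t)^k$. So the probability that $X\ge t$ and there is no seed is at most $\ee^{-k/L}\le\ee^{-tL^2/d}$. If instead $k>dn/L$, then $\G[W]$ itself is a seed whenever $X\ge t$.

A \emph{piece} is a graph with at most $d$ nodes and at least $d^2/L^{12}$ edges. Remove edge-disjoint pieces from a seed $F$ for as long as possible, and let $H$ be their union. The number of triangles of $F$ with an edge outside $H$ is at most
\[
\sum_v\min\{d^2L^{-12},(\deg_Fv)^2\}\le2e(F)\,dL^{-6}=O(t/L^2).
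\]
Hence $T(H)\ge t-\nu-Kt/L$ with $K=K_1+2$. Since $d>L^{15}$, the number of pieces with $i$ edges is at most $\binom nd\binom{d^2}i\le(CL^{12})^i$. Summing over compositions of $i$, the same bound holds for edge-disjoint unions of pieces. Now apply Lemma~\ref{lem:switch} and sum over $i\ge m$.
\end{proof}

\subsection{The upper tail}

For $\alpha_k=k(d+1)/n$ bounded away from $1$, put
\begin{equation}\label{eq:pi}
\pi_k=\frac{(n)_{k(d+1)}\,(d!)^{k(d+1)}}{k!\,((d+1)!)^k\prod_{0\le i<k\binom{d+1}2}(dn-2i)} .
\end{equation}
By~\eqref{eq:switch}, the expected number of $k$-sets of $(d+1)$-cliques in $\G$ is $\ee^{O(d^2)}\pi_k$. Given $k$ cliques, the rest is a uniform $d$-regular graph. By Lemma~\ref{lem:switch} and a first moment bound, it has no $K_{d+1}$ with probability $1-o(1)$. Therefore
\begin{equation}\label{eq:exact}
\pr(\G\text{ has exactly $k$ copies of }K_{d+1})=\ee^{O(d^2)}\pi_k .
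\end{equation}
Stirling's formula gives
\begin{equation}\label{eq:ratio}
\frac{\pi_{i+1}}{\pi_i}=\frac1{(i+1)p}\Big(\frac p{\ee^2(1-\alpha_i)}\Big)^{\binom d2}\ee^{O(d\log d+pd^2)} .
\end{equation}

When $d\to\infty$, write $\kappa=3L/d$, $u=t/\mu$ and $\Phi=\mu\varphi_\kappa(u)$. Note that $\mu\kappa=d^2L/2$. Let $s\le u-1$ be a minimizer in the definition of $\varphi_\kappa(u)$, and put $y=u-s$. We record four properties.
\begin{enumerate}
\item[(P1)] $\Phi=O(tL/d)$ and $\Phi=\Omega(\mu\min\{1,\kappa\})$. For the second bound, either $s\ge\delta/2$ or $y\ge1+\delta/2$.
\item[(P2)] $y\le1+\ee^\kappa$, since otherwise $s+1$ would be better than $s$.
\item[(P3)] Replacing $t$ by $(1+o(1))t$ changes $\Phi$ by a factor $1+o(1)$. Indeed, multiplying $y-1$ and $s$ by $1+\ep$, with $\ep\le1$, multiplies both terms by at most $1+3\ep^{2/3}$. This holds because $h(1+z)/z^2$ decreases and $\psi$ is subadditive.
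\item[(P4)] If $\kappa\to0$, then $h(y)=o(u)$. Hence $y-1=o(u)$ and $\Phi=(1+o(1))\frac12d^2L\,\psi(u-1)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:tail} (lower bound on the probability)]
Suppose first that $t/\tm\to1$. By assumption the event contains some graph, and $|\Gc_d(n)|\le(\ee/p)^{dn/2}$. If $d\to\infty$ this suffices, since (P2) gives $\Phi\ge(1-o(1))dnL/2$. If $d$ is constant, the graph has at most $n/(d+1)$ components, and so at most $C^n\lfloor n/(d+1)\rfloor!$ automorphisms. Its relabelings have total probability at least $\exp(-\frac n{d+1}\binom d2\log n-O(n))$, as required. From now on, $t/\tm$ is bounded away from $1$.

We next explain how to plant scattered triangles. Let $F$ be a disjoint union of cliques, all but at most one of size $d+1$, that misses $\Omega(n)$ nodes. Condition on $F\subset\G$, and let $X$ count the triangles avoiding $V(F)$. Let $m=o(n)$, and assume that $m=0$ or $d=O(L)$. By~\eqref{eq:switch}, the expected number of $m$-sets of disjoint triangles avoiding $V(F)$ is $((1+o(1))(d-1)^3/6)^m/m!$. Suppose that an event $A\subset\{X\le X_+\}$ has probability at least $1/2$ given any one such set. Double counting then gives
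\begin{equation}\label{eq:plant}
\pr(A\mid F\subset\G)\ge\frac{((1+o(1))(d-1)^3/6)^m}{2\,(X_+)_m}.
\end{equation}
Given the $m$ triangles, the expected number of other triangles meeting them is $O(md^3/n)=o(m)$. The number of triangles avoiding them and $V(F)$ has mean $(1+o(1))(d-1)^3/6$. If $d\to\infty$ its variance is $o(\mu^2)$, by~\eqref{eq:switch} and because pairs of triangles with a common edge contribute $O(d^5/n)$.

Let $d$ be constant. Taking $k=\lceil t/\tau\rceil$ in~\eqref{eq:exact} and using~\eqref{eq:ratio} gives the second term of the minimum. The first term is the smaller one only if $t\le n^{3/(d+1)}$. In that case~\eqref{eq:plant}, with $F$ empty, $m=t$ and $A=\{t\le X\le2t\}$, gives probability at least $(Ct)^{-t}$.

Let $d\to\infty$. Let $F$ consist of $\lfloor s\rfloor$ cliques of size $d+1$ and one of size $\lfloor(s-\lfloor s\rfloor)^{1/3}d\rfloor$. Then $T(F)\ge s\mu-o(t)$, and by~\eqref{eq:switch},
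\[
\pr(F\subset\G)\ge(p/C)^{e(F)}\ge\exp(-(1+o(1))\mu\kappa\psi(s)).
\]
If $\kappa\to0$, take $m=0$ and recall (P4). If $\kappa$ is bounded below, take $m=\lfloor(y-1)\mu\rfloor$, which is $o(n)$ by (P2). In both cases $X=y\mu+o(t)$ with high probability after planting. In the second case we may take $X_+=(1+o(1))y\mu$, and the right side of~\eqref{eq:plant} is at least $\exp(-\mu h(y)-o(\mu+\mu h(y)))$. By (P1), we get $\pr(T(\G)\ge t-o(t))\ge\ee^{-(1+o(1))\Phi}$. Apply this with $(1+\ep)t$ in place of $t$, let $\ep\to0$, and use (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail} (upper bound on the probability)]
Fix a small $\ep>0$.

\emph{Constant $d$.} Let $\theta$ be the minimum in (a), with $t$ replaced by $t'=\min\{t,n\}=\Theta(t)$. Then $\theta\le\log t'$ and $\theta\le3\log n/(d+1)$. Every cluster satisfies
\[
\theta\,T(F)\le\log t'+(\rho(F)-1)\log n .
\]
For $K_{d+1}$ this holds because $\rho\ge\binom d2$, and otherwise it follows from Lemma~\ref{lem:cluster}(b). By~\eqref{eq:exp} and Lemma~\ref{lem:cluster}(d),
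\[
\log\E\,\ee^{(1-\ep)\theta T(\G)}\le\sum_{r\ge1}C^rt^{1-\ep}n^{-\ep(r-1)}=O(t^{1-\ep}).
\]
Markov's inequality finishes this case.

\emph{Small $d\to\infty$.} Let $m$ be the number of clusters of $\G$ that are single triangles. Let $R$ be the sum of $\rho-1$ over the other clusters, all of which have $\rho\ge2$. For $z\ge1$, expand $z^m$ as the sum of $(z-1)^i$ over all $i$-subsets of the $m$ triangles. Disjoint triangles have at most $n=o(dn)$ edges in total, so any $i$ of them appear with probability at most $((1+o(1))p)^{3i}$. Expose them first and the other clusters afterwards, as in~\eqref{eq:exp}. For some $\mu'=(1+o(1))\mu$ independent of $z$, we get
\[
\E\big[z^mn^{(1-\ep)R}\big]\le\exp\Big(\mu'(z-1)+\sum_{r\ge2}(Cd^4)^rn^{-\ep(r-1)}\Big)\le2\ee^{\mu'(z-1)} .
\]
So each value of $(m,R)$ has probability at most $2\ee^{-I}$, where $I=\mu'h(m/\mu')+(1-\ep)RL$. The sum of $\ee^{-\ep I}$ over all values is $O_\ep(\mu)=\ee^{o(\Phi)}$. It therefore suffices to show that $T(\G)\ge t$ implies $I\ge(1-\ep-o(1))\Phi$.

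We may assume $I\le\Phi$, so that $R=O(t/d)$. Let $H$ consist of the edges with $t_e\ge\sqrt d$. By Lemma~\ref{lem:cluster}(a), a cluster has at most $(1+2/\sqrt d)\rho$ such edges, and $\rho\to\infty$ if it has any. Hence $e(H)\le(1+o(1))R$. By the same lemma, the other edges of the clusters counted by $R$ lie in at most $(\sqrt d+2)\,2R=o(t)$ triangles. Thus $m+T(H)\ge t-o(t)$. Now~\eqref{eq:spectral} and (P3) give
\[
I\ge(1-\ep-o(1))\,\mu\big(h(m/\mu')+\kappa\psi(T(H)/\mu)\big)\ge(1-\ep-o(1))\Phi .
\]

\emph{Large $d$.} Apply Lemma~\ref{lem:core} with $P$ empty and $W=[n]$, so that $\nu=\mu$. By~\eqref{eq:spectral} we may take $m=(1-o(1))\frac12d^2\psi(u-1)$. The result follows from (P1) and (P4).
\end{proof}

\subsection{The finer count and the typical structure}

Now fix $c$, and put $t=c\,\tm$ and $\eta=L^{-1/2}$. Since $N/|\Gc_d(n)|$ is the expected number of $k_0$-sets of cliques, it equals $\ee^{O(d^2)}\pi_{k_0}$. So our task is to compare $\pr(T(\G)\ge t)$ with $\pi_{k_0}$. We give every triangle a weight
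\[
x=(\xi/p)^{3/(d+1)},\qquad\xi=\Theta(1),
\]
and compare the total weight of all pseudo-cliques with that of a true clique.

\subsubsection{Pseudo-cliques and the remainder}

\begin{definition}\label{def:pc}
A node set $Q$ is a \emph{pseudo-clique} if its size is within $5\eta d$ of $d+1$, at most $6\eta d^2$ edges leave it, every node in $Q$ has at most $0.41d$ neighbors outside $Q$, and every node outside $Q$ has at most $0.61d$ neighbors in $Q$. A node is \emph{rich} if it lies in more than $(1-\eta)\binom d2$ triangles.
\end{definition}

For constant $d$ and large $n$, the pseudo-cliques are exactly the $(d+1)$-cliques. For each $G$, fix a maximal family $\Qc(G)$ of disjoint pseudo-cliques that includes all the $(d+1)$-cliques.

\begin{lemma}\label{lem:rich}
Every rich node belongs to a member of $\Qc(G)$.
\end{lemma}

\begin{proof}
Let $B$ be the closed neighborhood of a rich node $v$. It has fewer than $\eta d^2/2$ non-edges, so fewer than $\eta d^2$ edges leave it. The set $Q$ of nodes with at least $0.6d$ neighbors in $B$ therefore satisfies $|Q\triangle B|\le5\eta d$, and is a pseudo-clique. By maximality it meets some $Q'\in\Qc(G)$. Looking at the neighbors of a common node gives $|B\cap Q'|\ge0.19d$. Only $O(\eta d^2)$ edges leave $Q'$, so $|B\setminus Q'|=O(\eta d)$. Thus $v$ has more than $0.61d$ neighbors in $Q'$, and $v\in Q'$.
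\end{proof}

\begin{lemma}\label{lem:rest}
Let $P$ be roomy, let $W$ span no edge of $P$, and let $A$ be the event that $W$ has no rich node. Then
\[
\log\E\big[x^{T(\G[W])}\mathbf 1_A\mid P\subset\G\big]\le O(d^2L^2)+o(n/d).
\]
If $d$ is constant, the bound $O(x)$ holds uniformly for $1\le x=O(n^{3/(d+1)})$. It still holds with an extra factor $\ee^Y$ inside the expectation, where $Y$ counts the nodes in triangles of $\G[W]$.
\end{lemma}

\begin{proof}
For small $d$, \eqref{eq:exp} and Lemma~\ref{lem:cluster}(c),(d) give the bound $n\sum_{r\ge1}(Cd^4n^{-\eta/4})^r=o(n/d)$.

For constant $d$, put $\beta=n^{3/(d+1)}$. We may use Lemma~\ref{lem:cluster}(c) with $1/d^2$ in place of $\eta$, and we may also use part (b). A cluster with $\rho=r$ has $O(r)$ nodes and between $1$ and $O(r)$ triangles. So these clusters contribute at most $(x/\beta)\,C^r\min\{\beta,n^{1-r/(4d^2)}\}$. The sum over $r$ is $O(x)$.

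For large $d$, on $A$ every $H\subset\G[W]$ satisfies
\[
3T(H)\le\tfrac12\sum_v\min\{(\deg_Hv)^2,(1-\eta)d^2\}\le\sqrt{1-\eta}\;d\,e(H).
\]
For $z\ge d^3L$ we can thus apply Lemma~\ref{lem:core}, with threshold $z$ and $m=(1+\eta/2-O(1/L))3z/d$. The conditional probability of $A\cap\{T(\G[W])\ge z\}$ is then at most $3\exp(-(1+\eta/3)3zL/d)$. Since $\log x\le3(L+O(1))/d$, such values of $z$ contribute $O(d)$ to the expectation. The smaller values contribute at most $x^{d^3L}=\ee^{O(d^2L^2)}$.
\end{proof}

\subsubsection{The weight of a pseudo-clique}

In this subsection $d\to\infty$. A \emph{shape} is a graph $Q$ on $[q]$ such that, with
\[
j=d+1-q,\qquad b_v=d-\deg_Qv,\qquad b=\sum_vb_v,
\]
we have $|j|\le5\eta d$, $0\le b_v\le0.41d$ and $b\le6\eta d^2$. Let $a$ be its number of non-edges. Let $D$ be the sum, over all non-edges, of the number of common neighbors of the two ends. Since $qj=b-2a$, we have $d|j|=O(a+b)$ and $a=O(\eta d^2)$. In particular $T(Q)=(1+o(1))\tau$.

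Let $k\le k_1:=\lfloor\frac{(1+c)n}{2(d+1)}\rfloor$, and put
\[
\omega=|\alpha_k-c|+|\xi-\ee^2(1-c)|+\eta+\frac{L+\log d}d .
\]
For shapes $Q_1,\dots,Q_k$ with $\bar q$ nodes in total, let $P$ be a disjoint union of copies of them in $K_n$, and set
\[
E(Q_1,\dots,Q_k)=\frac{(n)_{\bar q}}{k!\prod_iq_i!}\,\pr(P\subset\G).
\]
Summing $E$ over all $k$-tuples of shapes counts each unordered family of $k$ disjoint placed shapes once.

\begin{lemma}\label{lem:weight}
We have $E(Q_1,\dots,Q_k)\,x^{\sum_iT(Q_i)}=\ee^{O(d^2)}\pi_kx^{k\tau}\prod_iw(Q_i)$, where
\[
w(Q)=\ee^{O(\omega)(a+b)}\,x^{\frac16\sum_vb_v^2-\frac13D}\prod_v\frac{\lambda^{b_v}}{b_v!}.
\]
\end{lemma}

\begin{proof}
A shape has $j$ fewer nodes and $(dj+b)/2$ fewer edges than $K_{d+1}$. Compare~\eqref{eq:switch} with~\eqref{eq:pi}. Every factor $dn-2i$ that occurs in only one of them equals $(1+O(\eta))M_k$, where $M_k=(1-\alpha_k)dn$. Hence $E$ is $\ee^{O(d^2)}\pi_k$ times the product over the shapes of
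\[
\ee^{O(|j|)+O(\eta)(d|j|+b)}\Big(\frac{pM_k^{d/2}}{d!}\Big)^jM_k^{b/2}\prod_v\frac1{b_v!}.
\]
Counting two-edge paths gives $3T(Q)+D=\sum_v\binom{d-b_v}2$, that is,
\[
T(Q)-\tau=-\frac{d(d-1)}6\,j-\frac{2d-1}6\,b+\frac16\sum_vb_v^2-\frac D3 .
\]
It remains to collect the $j$-th and the $b$-th powers. Their bases are
\begin{align*}
\frac{pM_k^{d/2}}{d!}\,x^{-d(d-1)/6}&=\Big(\frac{\ee^2(1-\alpha_k)}\xi\Big)^{d/2}\ee^{O(L+\log d)}=\ee^{O(\omega d)},\\
M_k^{1/2}x^{-(2d-1)/6}&=\frac{d\sqrt{p(1-\alpha_k)}}\xi\,\ee^{O(L/d)}=\lambda\,\ee^{O(\omega)} .\qedhere
\end{align*}
\end{proof}

We distinguish two regimes, which together cover all $d$ when $\gamma<1/12$. In each we define a penalty $S(Q)\ge0$.
\begin{description}
\item[Regime A:] $d\le n^{1/3-\gamma}$. Here $S(Q)=0$ if $Q=K_{d+1}$, and $S(Q)=1$ otherwise.
\item[Regime B:] $d\ge n^{1/4}$. Here $S(Q)=a+\frac12\sum_v\min\{\ell(b_v),1+\lambda\}$, where $\ell(i)=\Lambda-\log(\lambda^i/i!)$.
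\end{description}

\begin{lemma}\label{lem:sum}
For a fixed constant $C$, let
\[
Z=\sum_{\text{shapes }Q}\ee^{S(Q)+C\omega(a+b)}\,x^{\frac23\sum_vb_v^2-\frac13D}\prod_v\frac{\lambda^{b_v}}{b_v!}.
\]
Then $Z=1+o(1)$ in Regime A, and $\log Z\le d\Lambda+O(\omega)\,d(1+\lambda)$ in Regime B.
\end{lemma}

\begin{proof}
Apart from $\ee^{S(Q)}$, a node $v$ contributes $g(b_v)$, where $g(i)=(\lambda\ee^{C\omega})^ix^{2i^2/3}/i!$. A non-edge with $z$ common neighbors contributes $\ee^{C\omega}x^{-z/3}\le p^{z/d-o(1)}$, since $\omega=o(L)$. As $\lambda=\Theta(d\sqrt p)$, Stirling's formula gives
\begin{equation}\label{eq:g}
g(i)\le p^{(1/2-2i/d-o(1))i}\qquad\text{for }i\ge d/L^2 .
\end{equation}

Call $v$ \emph{loose} if $b_v>\eta^{1/3}d$. There are at most $6\eta^{2/3}d$ loose nodes. A loose node $v$ has $b_v-j=(1+o(1))b_v$ non-neighbors. All but $o(b_v)$ of them are not loose, and each of those shares at least $d-b_v-o(d)$ neighbors with $v$. So $v$ and its non-edges together contribute at most
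\[
p^{(3/2-3b_v/d-o(1))b_v}\le p^{b_v/4}.
\]
This includes their share of $\ee^{S(Q)}$, which is $\ee^{O(b_v)}$. Since $\eta^{1/3}L\to\infty$, the sum over all nonempty sets of loose nodes and all choices of their non-edges is at most
\[
(1+2^qp^{\eta^{1/3}d/4})^q-1\le\ee^{-d}.
\]
A non-edge between two non-loose nodes contributes at most $p^{1-o(1)}$.

In Regime A we have $\lambda=O(n^{-3\gamma/2})$, so $g(b_v)\le n^{-\gamma b_v}$ for non-loose $v$. Also $q^2p^{1-o(1)}\le n^{-2\gamma}$, so the sets of at least $i$ non-edges between non-loose nodes have total weight $O(n^{-2\gamma i})$. There are $O(d)$ values of $q$, and hence the shapes with a loose node contribute $O(d\ee^{-d})$. Among the other shapes, those with $j\ge1$ have all $b_v\ge1$, and those with $j<0$ have $a\ge q/2$. Together they contribute $O(dn^{-\gamma d/2})$. Those with $j=0$ and $a\ge1$ contribute $O(n^{-2\gamma})$. Finally, $K_{d+1}$ contributes $1$.

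In Regime B we have $\omega=O(1)$. We claim that for $i\le\eta^{1/3}d$,
\[
g(i)\,\ee^{\min\{\ell(i),1+\lambda\}/2}\le\ee^{\Lambda+O(\omega)(1+\lambda)} .
\]
For $i\le d/L^2$ we have $x^{2i^2/3}=\ee^{O(i/L)}$. The left side is then at most $\ee^{\Lambda+O(\omega)i}$, and it is at most $1$ once $i$ exceeds a large constant times $1+\lambda$. For $i>d/L^2$ it is at most $1$ by~\eqref{eq:g}. This proves the claim. The non-edges between non-loose nodes contribute in total at most $(1+p^{0.9})^{q^2}=\ee^{O(\eta d\lambda)}$. Multiply these bounds, use $q=(1+O(\omega))d$ and $\Lambda\le\lambda$, and sum over $q$.
\end{proof}

\subsubsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:count} (lower bound)]
By~\eqref{eq:exact}, $\pr(T(\G)\ge t)\ge\ee^{-O(d^2)}\pi_{k_0}$. This suffices if $\lambda<1$, except for the finer statement for constant $d$, which we prove below.

If $\lambda\ge1$, let $j=\lfloor\lambda\rfloor=o(d)$, $q=d+1-j$ and $k=\lceil t/\binom q3\rceil$. Then $k-k_0=O(k_0j/d+1)$. Apply Lemma~\ref{lem:weight} with all $Q_i=K_q$ and $\xi=\ee^2(1-c)$, so that $\omega=o(1)$. We have
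\[
w(K_q)^k\ge\ee^{cn\Lambda-o(n\lambda)},\qquad
\pi_kx^{(k-k_0)\tau}=\pi_{k_0}\ee^{o(d^2)|k-k_0|},\qquad
x^{k_0\tau-k\binom q3}=\ee^{O(d^2L)},
\]
where the middle equality follows from~\eqref{eq:ratio}. Since $d^2L=o(n\lambda)$, the expected number of $k$-sets of disjoint $q$-cliques is at least $\pi_{k_0}\ee^{cn\Lambda-o(n\lambda)}$. A $d$-regular graph has at most $\frac nq\binom dj$ cliques of size $q$, and hence at most $(C\binom dj)^k=\ee^{o(n)}$ such $k$-sets. Any graph containing one has at least $t$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} (upper bound)]
Fix a small $\ep>0$. Let $k=\min\{|\Qc(\G)|,k_1\}$, and let $Q_1,\dots,Q_k$ be the first $k$ members of $\Qc(\G)$ in some fixed order. Let $W$ be the set of remaining nodes, and put $S=\sum_iS(Q_i)$. For constant $d$, which we include in Regime A, we have $S=0$.

We treat each value of $k$ separately. For $k=k_0$ take $\xi=\ee^2(1-c)$. Otherwise define $x$ by
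\begin{equation}\label{eq:secant}
\pi_kx^{(k-k_0)\tau}=\pi_{k_0}\ee^{-\ep d^2|k-k_0|}.
\end{equation}
Note that $x^\tau=(\xi/p)^{\binom d2}$, and that the geometric mean of $(i+1)p$ over $i$ between $k$ and $k_0$ is $\Theta(1)$. So~\eqref{eq:ratio} shows that $\xi=\Theta(1)$, uniformly in $k$. If $d\ge n^{1/4}$ and $|k-k_0|\le\ep k_0$, it also gives $\omega=O(\ep)+o(1)$.

Suppose that $k<k_1$. Then $W$ has no rich node, by Lemma~\ref{lem:rich}. Put $y_0=\max\{100,d/L^2\}$. If a node of $W$ has $y\ge y_0$ neighbors in some $Q_i$, we call these $y$ edges a \emph{star}. A triangle not contained in $W$ or in one $Q_i$ either has exactly one node in some $Q_i$, or has two nodes in some $Q_i$ and one in $W$. Therefore
\begin{equation}\label{eq:split}
T(\G)\le\sum_i\Big(T(Q_i)+\sum_{v\in Q_i}\binom{b_v}2+\frac{y_0\,b(Q_i)}2\Big)+\sum_{\text{stars}}\binom y2+T(\G[W]).
\end{equation}
On the event $T(\G)\ge t$, we have $1\le x^{T^*-t}$, where $T^*$ is the right side of~\eqref{eq:split}. We take a union bound, exposing first the graphs on the $Q_i$, then the stars, and then $\G[W]$. The stars have $o(dn)$ edges in total, so what has been exposed before the last step is roomy.

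The last step is bounded by Lemma~\ref{lem:rest}. For the stars, $y\le0.61d$ gives $(Cp)^yx^{\binom y2}\le(Cp^{0.085})^y$, and there are at most $n^2(CL^2)^y$ possible stars of size $y$. So the sum over all sets of stars is at most $\exp(n^2\sum_{y\ge y_0}p^{0.08y})$. This is $1+o(1)$, as one sees by treating $d\le\sqrt n$ and $d>\sqrt n$ separately. For the first step we use Lemma~\ref{lem:weight}, together with $x^{y_0b/2}=\ee^{O(\omega)b}$ and $\frac16b_v^2+\binom{b_v}2\le\frac23b_v^2$. It contributes at most $\ee^{O(d^2)}\pi_kx^{k\tau}Z^k$. For constant $d$ there are no stars, and this bound holds with $Z=1$.

If $k=k_1$, then already $\sum_iT(Q_i)\ge t$, and we need only the first step. In all cases, \eqref{eq:secant} and $x^{k_0\tau-t}=\ee^{O(d^2L)}$ give
\begin{equation}\label{eq:main}
\E\big[\ee^S;\ T(\G)\ge t,\ k\text{ has a given value}\big]\le\pi_{k_0}Z^k\exp\big(-\ep d^2|k-k_0|+O(d^2L^2)+o(n/d)\big).
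\end{equation}

Put $S'=S+\frac\ep2d^2|k-k_0|$. In Regime A we have $d^2L^2=o(n/d)$ and $Z^k=\ee^{o(n/d)}$. Summing over $k$,
\begin{equation}\label{eq:A}
\E\big[\ee^{S'};\ T(\G)\ge t\big]\le\pi_{k_0}\ee^{o(n/d)} .
\end{equation}
In Regime B we have $d^2L^2=o(n\lambda)$, and $k\log Z\le O(n(1+\lambda))=o(dn)$ for all $k$. So the terms with $|k-k_0|>\ep k_0$ are negligible. For the other terms $\omega=O(\ep)+o(1)$, and Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:B}
\E\big[\ee^{S'};\ T(\G)\ge t\big]\le\pi_{k_0}\exp\big(cn\Lambda+(O(\ep)+o(1))\,n(1+\lambda)\big).
\end{equation}
Since $S'\ge0$ and $\ep$ is arbitrary, the upper bounds follow. For constant $d$, the second part of Lemma~\ref{lem:rest} improves~\eqref{eq:A} to
\begin{equation}\label{eq:const}
\E\big[\ee^{S'+Y\mathbf 1_{k<k_1}};\ T(\G)\ge t\big]\le\pi_{k_0}\exp\big(O(n^{3/(d+1)})\big),
\end{equation}
where $Y$ is the number of bad nodes.
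\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} (lower bound for constant $d$)]
Let $\beta=n^{3/(d+1)}$. For $k<k_0$ put $m=\lceil t\rceil-k\tau$. If $m=O(\beta)$, then~\eqref{eq:ratio} gives
\begin{equation}\label{eq:trade}
\pi_k=\pi_{k_0}\,\beta^m\,\ee^{O(m+\log n)} .
\end{equation}
Condition on $k$ given cliques, and plant $m\to\infty$ disjoint triangles. A further $K_{d+1}$ contains every planted triangle that it meets. So the expected number of further cliques is
\[
O\Big(\sum_{0\le i\le(d+1)/3}m^i\,n^{d+1-\binom{d+1}2}\Big)=O\big(n^{d+2-\binom{d+1}2}\big)=o(1).
\]
Apply~\eqref{eq:plant} to the event that $m\le X\le2m$ and there is no further clique. These events are disjoint for different choices of the $k$ cliques, so $\pr(T(\G)\ge t)\ge\pi_k(Cm)^{-m}$. Taking $m$ to be a small constant multiple of $\beta$, we obtain
\begin{equation}\label{eq:constlow}
\pr(T(\G)\ge t)\ge\pi_{k_0}\ee^{\Omega(\beta)} .\qedhere
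\end{equation}
\end{proof}

\subsubsection{Structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Divide~\eqref{eq:A} and~\eqref{eq:B} by the lower bounds on $\pr(T(\G)\ge t)$, and apply Markov's inequality. Given $T(\G)\ge t$, with high probability $k=(1+o(1))k_0$. In particular $k<k_1$, so $k=|\Qc(\G)|$. Moreover $S=o(n/d)$ in Regime A, and $S=o(n(1+\lambda))$ in Regime B.

The pseudo-cliques contain $(1+o(1))t$ triangles. Theorem~\ref{thm:count}, applied with constants slightly larger than $c$, shows that $T(\G)\le(1+o(1))t$ with high conditional probability. This proves the first assertion and (i). It also proves (ii) for $d\le n^{1/4}$.

In Regime B, all but $o(n/d)$ of the pseudo-cliques have $S(Q)=o(d(1+\lambda))$. Such a $Q$ has $a=o(d(1+\lambda))$. It also has a node $v$ for which both $\ell(b_v)$ and the number $b_v-j$ of non-neighbors are $o(1+\lambda)$. In case (ii) this forces $j=b_v=\lfloor\lambda_0\rfloor$. In case (iii), Stirling's formula gives $b_v=(1+o(1))\lambda$, and hence $j=(1+o(1))\lambda$. If $\liminf\lambda>1$, then $\ell(0)=\Lambda=\Omega(1+\lambda)$. So $S(K_{d+1})=\Omega(d(1+\lambda))$, and there are only $o(n/d)$ such cliques.

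Finally let $d$ be constant and $\beta=n^{3/(d+1)}$. By~\eqref{eq:const}, $Y=O(\beta)$ with high conditional probability. For the lower bound, fix a small $\zeta>0$ and consider the graphs with $T\ge t$ and $Y\le\zeta\beta$. Those with at least $k_0$ cliques have probability $O(\pi_{k_0})$. Those with exactly $k<k_0$ cliques have at least $m=\lceil t\rceil-k\tau$ other triangles, so $m=O(\zeta\beta)$. By Lemma~\ref{lem:rest} with $x=\zeta\beta$, and by~\eqref{eq:trade}, their probability is at most
\[
C\pi_k(\zeta\beta)^{-m}\ee^{O(\zeta\beta)}\le\pi_{k_0}\exp\big(O(\zeta\log(1/\zeta))\,\beta\big).
\]
For small $\zeta$, the sum over $k$ is negligible compared with~\eqref{eq:constlow}.
\end{proof}

\subsection{$r$-cliques}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
We use the reduction of~\cite{HLM}. A triangle lies in at most $\binom{d-2}{r-3}$ copies of $K_r$, so $\Gc_{d,c,r}(n)\subset\Gc_{d,c}(n)$. On the other hand, $\Gc_{d,c,r}(n)$ contains all graphs with exactly $k_0$ copies of $K_{d+1}$. By~\eqref{eq:exact} there are $N\ee^{O(d^2)}$ of these. The counting statements now follow from Theorem~\ref{thm:count}, and the structural one from~\eqref{eq:A} and Markov's inequality.
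\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A.~Basak and S.~Karmakar. Upper tail large deviations of regular subgraph counts in sparse random regular graphs. arXiv:2610.31590, 2026.

\bibitem{BD} S.~Bhattacharya and A.~Dembo. Upper tail for homomorphism counts in constrained sparse random graphs. \emph{Random Structures \& Algorithms} 59, 2021. arXiv:1909.03045.

\bibitem{dC} D.~de Caen. An upper bound on the sum of squares of degrees in a graph. \emph{Discrete Mathematics} 185:245--248, 1998.

\bibitem{CHH} S.~Chakraborty, R.~van der Hofstad and F.~den Hollander. Sparse random graphs with many triangles. arXiv:2112.06526, 2021.

\bibitem{CE} P.~Collet and J.-P.~Eckmann. The number of large graphs with a positive density of triangles. \emph{Journal of Statistical Physics} 109:923--943, 2002.

\bibitem{DS} S.~Dhara and S.~Sen. Large deviation for uniform graphs with given degrees. \emph{Annals of Applied Probability} 32, 2022.

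\bibitem{GHN} S.~Ganguly, E.~Hiesmayr and K.~Nam. Upper tail behavior of the number of triangles in random graphs with constant average degree. arXiv:2202.06916, 2022.

\bibitem{GO} P.~Gao and Y.~Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity. \emph{Random Structures \& Algorithms} 62, 2023.

\bibitem{Gun} B.~Gunby. Upper tails of subgraph counts in sparse regular graphs. arXiv:2010.00658, 2020.

\bibitem{HMS} M.~Harel, F.~Mousset and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Mathematical Journal} 171, 2022. arXiv:1904.08212.

\bibitem{HLM} P.~van der Hoorn, G.~Lippner and E.~Mossel. Regular graphs with many triangles are structured. \emph{Electronic Journal of Combinatorics} 29, 2022. arXiv:1904.02212.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel Journal of Mathematics} 142:61--92, 2004.

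\bibitem{McK} B.~D.~McKay. Subgraphs of random graphs with specified degrees. \emph{Congressus Numerantium} 33:213--223, 1981.

\end{thebibliography}

\end{document}
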